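\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{problem}{Main Problem}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subsonic flows with self-gravitation]{A short proof of the stability of two dimensional subsonic flows with self-gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae, Duan and Xie on the existence, uniqueness and stability of steady subsonic self-gravitating flows in a finite duct. We keep the transverse momentum equation in divergence form, so that a single contraction gives existence and uniqueness together. The only elliptic estimates needed are Schauder estimates for a scalar equation on a domain without corners. The extra hypotheses originally required for uniqueness are removed. The original statement and the original proof use different entrance conditions. For the condition used in the proof we obtain the full theorem. For the other one we show that the theorem can fail, and we prove it in every case in which it is true.
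\end{abstract}

\maketitle

\section{Introduction and Main Results}

A steady planar flow of a polytropic gas in its own gravitational field obeys the Euler--Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=-\rho\nabla\Phi,\\
&\Div(\rho\sB\bu)=-\rho\bu\cdot\nabla\Phi,\qquad \Delta\Phi=\rho .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $\bu=(u,v)$ the velocity, $p$ the pressure and $\Phi$ the potential, all functions of $\rx=(x,y)$. For a fixed $\gamma>1$, the Bernoulli function, the entropy and the pseudo-Bernoulli function are
\[
\sB=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\ln\frac{p}{\rho^\gamma},\qquad \sK=\sB+\Phi .
\]
In view of the identity
\[
\bu\cdot\big(\rho\,\bu\cdot\nabla\bu+\nabla p+\rho\nabla\Phi\big)=\rho\,\bu\cdot\nabla\sK-\frac{p}{\gamma-1}\,\bu\cdot\nabla S,
\]
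for classical solutions with $\rho,u,p>0$ the system \eqref{EP} is equivalent to
\begin{align}
&\Div(\rho\bu)=0,\qquad \bu\cdot\nabla S=\bu\cdot\nabla\sK=0,\label{transport}\\
&(\rho uv)_x+(\rho v^2+p)_y+\rho\Phi_y=0,\qquad \Delta\Phi=\rho.\label{elliptic}
\end{align}

Bae, Duan and Xie \cite{BDX} studied the stability of one dimensional subsonic solutions of \eqref{EP} in a duct with prescribed exit pressure. Their method builds on work on the Euler equations \cite{XX} and on the model with an electric field, for which see \cite{BDX14,BDX16,Weng}. Later results for other geometries are surveyed in \cite{XZ}. Uniqueness in the large has recently been studied in \cite{BDX26}, for irrotational flows and without a pressure condition. Our purpose is to prove the theorem of \cite{BDX} by a shorter route.

\subsection{One dimensional solutions}
Fix constants $m_0>0$, $S_0$, $G_0$ and $\rho_0>\rho_c:=(m_0^2e^{-S_0}/\gamma)^{1/(\gamma+1)}$. For a density $\bar\rho(x)>\rho_c$ put
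\[
\bar u=\frac{m_0}{\bar\rho},\quad \bar p=e^{S_0}\bar\rho^{\gamma},\quad \bar c^2=\frac{\gamma\bar p}{\bar\rho},\quad
k=\frac{\bar\rho}{\bar c^2-\bar u^2}>0,\quad b=\frac{m_0k}{\bar\rho^2}>0 .
\]
Let $[0,\bar L)$ be the maximal interval on which
\[
\bar\rho'=-kG,\qquad G'=\bar\rho,\qquad (\bar\rho,G)(0)=(\rho_0,G_0)
\]
has a solution with $\bar\rho>\rho_c$. This solution is real analytic. Let $\sB_0$ be the value of $\sB$ at $x=0$, and set $\Phi_0(x)=\int_0^xG-\sB_0$. Then $(\bar\rho,\bar u,0,\bar p,\Phi_0)$ is a subsonic solution of \eqref{EP} with $S=S_0$ and $\sK=0$. We call it the \emph{background solution}.

\subsection{Main theorems}
For $0<L<\bar L$ let $\Om=(0,L)\times(-1,1)$. Its entrance, exit and walls are the parts $\Gamma_0$, $\Gamma_L$ and $\Gamma_w$ of $\partial\Om$ on which $x=0$, $x=L$ and $|y|=1$. Fix $\alpha\in(0,1)$. We write $|\cdot|_0$, $|\cdot|_\alpha$ and $|\cdot|_{j,\alpha}$ for the norms of $C^0$, $C^\alpha$ and $C^{j,\alpha}$ up to the boundary. With $d(\rx)=1-|y|$, the weighted norms of \cite{BDX} are
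\begin{align*}
\|f\|_{1,\alpha}^{(-\alpha)}&=|f|_0+\sup d^{1-\alpha}|\nabla f|
+\sup_{\rx\ne\rx'}\min\{d(\rx),d(\rx')\}\frac{|\nabla f(\rx)-\nabla f(\rx')|}{|\rx-\rx'|^\alpha},\\
\|f\|_{2,\alpha}^{(-1-\alpha)}&=|f|_0+\|\nabla f\|_{1,\alpha}^{(-\alpha)} .
\end{align*}
Boundary data are functions of $y$, and we regard them as functions on $\Om$ when convenient.

\begin{problem}
Find a solution $(\rho,u,v,p,\Phi)\in[C(\overline\Om)\cap C^1(\Om)]^4\times[C^1(\overline\Om)\cap C^2(\Om)]$ of \eqref{EP} such that
\begin{equation}\label{BC}
\begin{aligned}
&v=0,\quad \Phi_x=G_{en},\quad S=S_{en}&&\text{on }\Gamma_0,\\
&v=0,\quad \Phi_y=0&&\text{on }\Gamma_w,\\
&p=p_{ex},\quad \Phi=\Phi_{bd}&&\text{on }\Gamma_L,
\end{aligned}
\end{equation}
together with one of the entrance conditions
\[
\mathrm{(K)}\quad \sK=\sK_{en}\ \text{ on }\Gamma_0,\qquad\qquad \mathrm{(B)}\quad \sB=\sB_{en}\ \text{ on }\Gamma_0 .
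\]
\end{problem}

We need both conditions for the following reason. Theorem 1 of \cite{BDX} is stated with (B). Its proof, through formula (2.6) and Theorem 2 there, treats (K) with $\sK_{en}=\sB_{en}+\Phi_{bd}$. These would agree if $\Phi=\Phi_{bd}$ on $\Gamma_0$, but $\Phi$ satisfies a Neumann condition on $\Gamma_0$, and the two problems turn out to behave differently.

Put $g_{en}=G_{en}-G_0$ and $\Psi_{bd}=\Phi_{bd}-\Phi_0(L)$. Let $\kappa=\sK_{en}$ in case (K) and $\kappa=\sB_{en}-\sB_0$ in case (B). The size of the perturbation is
\[
\sigma=\|(g_{en},\,S_{en}-S_0,\,\kappa,\,p_{ex}-\bar p(L))\|_{1,\alpha}^{(-\alpha)}+\|\Psi_{bd}\|_{2,\alpha}^{(-1-\alpha)} .
\]
As in \cite{BDX}, we always assume the compatibility condition $\Phi_{bd}'(\pm1)=0$.

\begin{theorem}\label{thmK}
Suppose that, for some $\delta_0\in(0,1)$,
\begin{equation}\label{length}
\tfrac12L^2k\le1-\delta_0\quad\text{on }[0,L].
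\end{equation}
There are $\sigma_1,\eps_1,C>0$, depending only on $\gamma,m_0,S_0,\rho_0,G_0,L$ and $\alpha$, such that the following holds for $\sigma\le\sigma_1$.

{\rm(a) [Existence]} The Main Problem with {\rm(K)} has a subsonic solution satisfying
\begin{equation}\label{estimate}
\|(\rho,u,v,p)-(\bar\rho,\bar u,0,\bar p)\|_{1,\alpha}^{(-\alpha)}+\|\Phi-\Phi_0\|_{2,\alpha}^{(-1-\alpha)}\le C\sigma .
\end{equation}

{\rm(b) [Uniqueness]} There is exactly one solution with
\begin{equation}\label{class}
|(\rho,u,v,p)-(\bar\rho,\bar u,0,\bar p)|_\alpha+|\Phi-\Phi_0|_{1,\alpha}\le\eps_1 ,
\end{equation}
and every solution satisfying \eqref{estimate} satisfies \eqref{class}.
\end{theorem}

\begin{theorem}\label{thmB}
For the Main Problem with {\rm(B)} there is an at most countable set $\cZ\subset(0,\bar L)$, defined in \eqref{Z} below, with the following properties.

{\rm(a)} If $L\notin\cZ$, both conclusions of Theorem \ref{thmK} hold, even without \eqref{length}.

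{\rm(b)} If $L\in\cZ$, conclusion {\rm(a)} of Theorem \ref{thmK} fails, even for smooth data.

{\rm(c)} For some background solution there is an $L\in\cZ$ satisfying \eqref{length}.
\end{theorem}

\begin{remark}
Theorem \ref{thmK} contains the result for which \cite{BDX} gives a proof. Indeed, \eqref{length} is the hypothesis made there, and $\sigma$ is at most a constant times the quantity $\omega_1$ used there. (Extend $\Phi_{bd}-\Phi_0$ independently of $x$, as in \cite[Section 3]{BDX}, so that $\sK_{en}=\sB_{en}-\sB_0+\Psi_{bd}$.) For uniqueness, \cite{BDX} also requires $\alpha>\frac12$ and $W^{2,\mu}$-smallness of $S_{en}-S_0$ and $\sK_{en}$ for some $\mu>2$. We need neither. By Theorem \ref{thmB}, the statement of \cite{BDX} read literally with {\rm(B)} is true for $L\notin\cZ$ and false for $L\in\cZ$.
\end{remark}

Two observations shorten the proof. First, \cite{BDX} turns the momentum equation in \eqref{elliptic} into a vorticity equation, whose source contains $S_y$ and $\sK_y$. This leads to Schauder's fixed point theorem and to a separate uniqueness argument. We leave the equation in divergence form. Then only $C^\alpha$ norms of $S$ and $\sK$ enter, and the iteration contracts in $C^{1,\alpha}$. Second, the weighted norms only measure the H\"older norm of $\cos(\pi y/2)\nabla f$. After a reflection in the walls, one multiplication by this cosine gives the weighted estimates, with no Morrey estimates at corners and no rescaling.

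From \cite{BDX} we take the stream function, the labelling of streamlines by their entrance points, and the cancellation in the energy identity \eqref{energy}; what we use is proved below. A momentum law in divergence form serves as the elliptic equation, in Lagrangian coordinates, in the work of Chen, Chen and Feldman \cite{CCF}. Reflection in flat walls is standard. So is combining a bound in a strong norm with contraction in a weak one \cite[Chapter 2]{Majda}.

Section \ref{sec2} reformulates the problem and Section \ref{sec3} solves its linearization. Theorem \ref{thmK} is proved in Section \ref{sec41}. Section \ref{sec42} is needed only for Theorem \ref{thmB}; until then we consider (K). Constants $C$ depend only on the quantities listed in Theorem \ref{thmK}.

\section{Stream function formulation}\label{sec2}

\subsection{Norms and streamlines}
Let
\[
\chi(y)=\cos\frac{\pi y}{2},\qquad \|f\|=|f|_\alpha+|\chi\nabla f|_\alpha .
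\]
Note that $d\le\chi\le\frac\pi2d$ and $\|f\|\le C|f|_{1,\alpha}$.

\begin{lemma}\label{lemnorm}
The norms $\|\cdot\|$ and $\|\cdot\|_{1,\alpha}^{(-\alpha)}$ are equivalent. If $\|f\|<\infty$, then $\chi\nabla f=0$ on $\Gamma_w$.
\end{lemma}

\begin{proof}
Let $\|f\|<\infty$. If $\chi\nabla f\neq0$ at a point of $\Gamma_w$, then near that point a partial derivative of $f$ has a fixed sign and is of size $1/d$. This is impossible since $f$ is bounded. Hence $M:=\sup\chi^{1-\alpha}|\nabla f|\le C\|f\|$.

Conversely, $|f|_\alpha\le C(|f|_0+M)$. To see this for two points at distance $t\le\frac12$, move both vertically into $\{d\ge t\}$, join them there by a segment, and integrate $|\nabla f|\le Md^{\alpha-1}$ along this path.

It remains to compare the seminorms of $\nabla f$. If $\chi(\rx)\le\chi(\rx')$, the vectors $(\chi\nabla f)(\rx')-(\chi\nabla f)(\rx)$ and $\chi(\rx)(\nabla f(\rx')-\nabla f(\rx))$ differ by
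\[
(\chi(\rx')-\chi(\rx))\,|\nabla f(\rx')|\le M(\chi(\rx')-\chi(\rx))^\alpha\le CM|\rx-\rx'|^\alpha.\qedhere
\]
\end{proof}

We seek the flow in the form
\begin{equation}\label{stream}
\rho\bu=(\psi_y,-\psi_x),\qquad \psi=m_0(y+1)+\phi,\qquad \Phi=\Phi_0+\Psi,
\end{equation}
where $U=(\phi,\Psi)$ belongs to the Banach space
\[
X=\{U\in C^{1,\alpha}(\overline\Om)^2:\ \phi(0,-1)=0,\ \ \phi_x=0\text{ on }\Gamma_0\cup\Gamma_w,\ \ \Psi_y=0\text{ on }\Gamma_w\}.
\]
We use the two norms $|U|_{1,\alpha}=|(U,\nabla U)|_\alpha$ and $\|U\|_*=\|(U,\nabla U)\|$. Let $X_r$ be the closed ball $|U|_{1,\alpha}\le r$ in $X$, where $r\le m_0/3$.

For $U\in X_r$ we have $\frac23m_0\le\psi_y\le\frac43m_0$, and $\psi$ is constant on each wall. So the level curves of $\psi$ are graphs over $[0,L]$, and the curve through $\rx$ enters the duct at the height $\theta(\rx)$ defined by
\[
\psi(0,\theta(\rx))=\psi(\rx).
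\]
Clearly $\theta=y$ on $\Gamma_0\cup\Gamma_w$. Since $\nabla\theta=\nabla\psi/\psi_y(0,\theta)$, we have $\frac12\le\theta_y\le2$ and $|\theta|_{1,\alpha}\le C$.

\begin{lemma}\label{lemcomp}
Let $\theta,\tilde\theta$ correspond to $U,\tilde U\in X_r$. For every function $\zeta(y)$,
\[
\|\zeta\circ\theta\|\le C\|\zeta\|,\qquad |\zeta\circ\theta-\zeta\circ\tilde\theta|_\alpha\le C\|\zeta\|\,|U-\tilde U|_{1,\alpha}.
\]
\end{lemma}

\begin{proof}
If $w=0$ on $\Gamma_w$, then
\begin{equation}\label{divide}
|w/\chi|_\alpha\le C|w|_{1,\alpha}.
\end{equation}
This follows from $w/(y+1)=\int_0^1w_y(x,-1+t(y+1))\,dt$ and the analogous formula at $y=1$. In particular $\chi(\theta)/\chi$ is bounded in $C^\alpha$. It is also bounded below by a positive constant, because $\theta_y\ge\frac12$. Thus $|\chi/\chi(\theta)|_\alpha\le C$, and therefore
\begin{equation}\label{key}
|\chi\,\zeta'(\theta)|_\alpha=\Big|\frac{\chi}{\chi(\theta)}\,(\chi\zeta')(\theta)\Big|_\alpha\le C\|\zeta\| .
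\end{equation}
As $\nabla(\zeta\circ\theta)=\zeta'(\theta)\nabla\theta$, the first estimate follows.

Now let $\psi_t,\theta_t$ correspond to $\tilde U+t(U-\tilde U)$, and put $\hat\phi=\phi-\tilde\phi$. Differentiating $\psi_t(0,\theta_t)=\psi_t$ in $t$ gives
\begin{equation}\label{path}
\zeta\circ\theta-\zeta\circ\tilde\theta=\int_0^1\zeta'(\theta_t)\,\frac{\hat\phi-\hat\phi(0,\theta_t)}{\partial_y\psi_t(0,\theta_t)}\,dt .
\end{equation}
The numerator vanishes on $\Gamma_w$, and its $C^{1,\alpha}$ norm is at most $C|\hat\phi|_{1,\alpha}$. Divide it by $\chi$, multiply $\zeta'(\theta_t)$ by $\chi$, and apply \eqref{divide} and \eqref{key}.
\end{proof}

\subsection{Equations for the perturbation}\label{sec22}
Let $\sigma\le r$, with $r$ small. To each $U\in X_r$ we associate a flow as follows. Put
\begin{equation}\label{SK}
S=S_{en}\circ\theta,\qquad \sK=\kappa\circ\theta,\qquad V=(U,\nabla U),\qquad E=(S-S_0,\sK).
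\end{equation}
By Lemma \ref{lemcomp}, $\|E\|\le C\sigma$. The density is determined by Bernoulli's law
\begin{equation}\label{bern}
\frac{|\nabla\psi|^2}{2\rho^2}+\frac{\gamma e^S\rho^{\gamma-1}}{\gamma-1}+\Phi=\sK .
\end{equation}
At the background solution, the $\rho$-derivative of the left side is $1/k>0$. Hence \eqref{bern} has a unique root $\rho$ near $\bar\rho$, and this root is a smooth function of $(x,V,E)$. So are $p=e^S\rho^\gamma$ and the velocity given by \eqref{stream}.

Call a smooth function $N(x,V,E)$ a \emph{remainder} if $N$ and $\partial_VN$ vanish at $(V,E)=0$. Differentiating \eqref{bern} shows that the part of $\rho-\bar\rho$ linear in $V$ is $-\ell$, where
\begin{equation}\label{ell}
\ell=b\phi_y+k\Psi .
\end{equation}
The corresponding part of $p-\bar p$ is $-\bar c^2\ell$. Consequently
\begin{equation}\label{rem}
\begin{aligned}
&F_1=\rho uv+\bar u\phi_x=(\bar u-u)\phi_x,&\qquad &F_2=\rho v^2+p-\bar p+\bar c^2\ell,\\
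&f=(\rho-\bar\rho)\Psi_y,&&g=\rho-\bar\rho+\ell
\end{aligned}
\end{equation}
are remainders, and $F_1=0$ on $\Gamma_0\cup\Gamma_w$. The function
\begin{equation}\label{h}
h=\ell+(p-p_{ex})/\bar c^2\quad\text{on }\Gamma_L
\end{equation}
is a remainder plus $(\bar p-p_{ex})/\bar c^2$. With $F=(F_1,F_2)$, the equations \eqref{elliptic} and the boundary conditions not yet imposed read
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\cL_1U:=(\bar u\phi_x)_x+(\bar c^2\ell-\bar\rho\Psi)_y=\Div F+f&&\text{in }\Om,\\
&\cL_2U:=\Delta\Psi+\ell=g&&\text{in }\Om,\\
&\Psi_x=g_{en}\ \text{ on }\Gamma_0,\qquad \ell=h,\ \ \Psi=\Psi_{bd}\ \text{ on }\Gamma_L .
\end{aligned}\right.
\end{equation}
The differential equations are understood in the sense of distributions.

\begin{lemma}\label{lemequiv}
If $U\in X_r$ solves \eqref{P} and $\|U\|_*<\infty$, the associated flow solves the Main Problem. Conversely, if $\eps_1$ is small in terms of $r$, every solution satisfying \eqref{class} is associated with a solution $U\in X_r$ of \eqref{P}.
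\end{lemma}

\begin{proof}
If $\|U\|_*<\infty$, the flow has the required regularity. It satisfies \eqref{transport} because $\bu\cdot\nabla\theta=0$. It satisfies \eqref{elliptic}, \eqref{BC} and (K) by \eqref{P}, \eqref{SK} and the definition of $X$.

Conversely, conservation of mass gives a stream function with $\psi(0,-1)=0$. Then $U\in X$ by \eqref{BC}, and $|U|_{1,\alpha}\le C\eps_1\le r$. By \eqref{transport}, $S$ and $\sK$ are constant on the level curves of $\psi$, so \eqref{SK} holds. Finally $\rho$ is the root of \eqref{bern} near $\bar\rho$, and \eqref{P} follows.
\end{proof}

\section{The linear boundary value problem}\label{sec3}

We now regard \eqref{P} as a linear problem with given data $D=(F,f,g,h,g_{en},\Psi_{bd})$. Set
\begin{align*}
[D]_0&=|(F,h,g_{en})|_\alpha+|(f,g)|_0+|\Psi_{bd}|_{1,\alpha},\\
[D]_1&=\|(F,h,g_{en},\Psi_{bd}')\|+|(f,g,\Psi_{bd})|_\alpha .
\end{align*}
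Let $\mathcal D$ be the Banach space of continuous data with $[D]_0<\infty$ such that
\begin{equation}\label{compat}
F_1=0\ \text{ on }\Gamma_0\cup\Gamma_w,\qquad \Psi_{bd}'(\pm1)=0 .
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{length}. For each $D\in\mathcal D$, problem \eqref{P} has a unique solution $U\in X$, and
\begin{equation}\label{linest}
|U|_{1,\alpha}\le C[D]_0,\qquad \|U\|_*\le C[D]_1 .
\end{equation}
\end{proposition}

We use the following classical result; see \cite[Chapter 6 and Section 8.11]{GT} and \cite[Chapter 5]{Li}. Let $\Sigma=(0,L)\times(\mathbb R/4\mathbb Z)$, a cylinder bounded by two disjoint circles. Let $A=\partial_x(a_1\partial_x)+\partial_y(a_2\partial_y)$, with $a_1,a_2$ smooth and positive on $\overline\Sigma$. Then the scalar problem
\[
Aw=\Div F+f\ \text{ in }\Sigma,\qquad a_1w_x-F_1=w_0\ \text{ at }x=0,\qquad w=w_L\ \text{ at }x=L
\]
has a unique weak solution, and, whenever the right sides are finite,
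\begin{align}
|w|_{1,\alpha}&\le C\big(|F|_\alpha+\|f\|_{L^\infty}+|w_0|_\alpha+|w_L|_{1,\alpha}\big),\label{S1}\\
|w|_{2,\alpha}&\le C\big(|f|_\alpha+|w_0|_{1,\alpha}+|w_L|_{2,\alpha}\big)\qquad\text{if }F=0.\label{S2}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $a_1=\bar u$ and $a_2=\bar c^2b$. Since $\bar c^2k-\bar\rho=m_0b$, we have $\cL_1U=A\phi+m_0b\Psi_y$. In Steps 1 and 2 we drop the lower order terms and prove the proposition for
\begin{equation}\label{P0}
\begin{gathered}
A\phi=\Div F+f,\quad \Delta\Psi=g\ \text{ in }\Om,\\
\Psi_x=g_{en}\ \text{ on }\Gamma_0,\qquad b\phi_y=h,\ \ \Psi=\Psi_{bd}\ \text{ on }\Gamma_L .
\end{gathered}
\end{equation}

\emph{Step 1. Reflection.} Put $H(y)=b(L)^{-1}\int_{-1}^yh$, $w=\phi-H$ and $F^*=F-(0,a_2H')$. The conditions on $\phi$ in \eqref{P0} and in $X$ become
\[
Aw=\Div F^*+f,\qquad w_x=0\ \text{ on }\Gamma_0,\qquad w=0\ \text{ on }\Gamma_w\cup\Gamma_L .
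\]
Reflect $w,F_1^*,f$ oddly and $F_2^*,\Psi,g,g_{en},\Psi_{bd}$ evenly in the walls. By \eqref{compat}, $F^*,g_{en}\in C^\alpha$ and $\Psi_{bd}\in C^{1,\alpha}$ on $\overline\Sigma$. The normal fluxes are continuous across the walls, so a solution $U\in X$ of \eqref{P0} gives weak solutions $w,\Psi$ of two scalar problems on $\Sigma$. Conversely, the solutions on $\Sigma$ have the stated parities by uniqueness, so they satisfy the wall conditions. Thus \eqref{P0} has a unique solution $U=:\mathcal SD$ in $X$, and \eqref{S1} gives $|U|_{1,\alpha}\le C[D]_0$.

\emph{Step 2. Multiplication by $\chi$.} Let $[D]_1<\infty$. The function $\chi$ is smooth on $\overline\Sigma$, and
\begin{align*}
A(\chi w)&=\chi(\Div F^*+f)+a_2(2\chi'w_y+\chi''w),\\
\Delta(\chi\Psi)&=\chi g+2\chi'\Psi_y+\chi''\Psi .
\end{align*}
Here $\Div F^*$ has no singular part on the walls, as $F^*$ is continuous. The products of $\chi$ with $\Div F^*$, $f$, $g$, $g_{en}'$ and $\Psi_{bd}''$ vanish on the walls (Lemma \ref{lemnorm}), so they remain H\"older continuous after reflection. Hence the two right sides in $C^\alpha$, the Neumann datum $\chi g_{en}$ in $C^{1,\alpha}$ and the Dirichlet datum $\chi\Psi_{bd}$ in $C^{2,\alpha}$ all have norm at most $C[D]_1$. By \eqref{S2}, $|(\chi w,\chi\Psi)|_{2,\alpha}\le C[D]_1$. The Leibniz rule and Step 1 now give $\|U\|_*\le C[D]_1$.

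\emph{Step 3. Lower order terms.} Problem \eqref{P} says that $U+\mathcal S\Lambda U=\mathcal SD$, where $\Lambda U\in\mathcal D$ has the entries $(f,g,h)=(m_0b\Psi_y,\,\ell,\,k\Psi|_{\Gamma_L})$ and zero otherwise. These entries satisfy
\begin{equation}\label{lower}
|(f,g)|_\alpha+|h|_{1,\alpha}\le C|U|_{1,\alpha}.
\end{equation}
So $\Lambda:X\to\mathcal D$ is compact, and $[\Lambda U]_1\le C|U|_{1,\alpha}$. Suppose that $D=0$ forces $U=0$. Then the Fredholm alternative gives unique solvability and the first estimate in \eqref{linest}. The second follows from Step 2 applied to $D-\Lambda U$.

\emph{Step 4. The homogeneous problem.} Let $D=0$. Then $U\in C^2(\Om)$ by Step 2. Also $\Psi=\phi_y=0$ on $\Gamma_L$, so $\phi=0$ on $\Gamma_L\cup\Gamma_w$. Integrate $\phi\,\cL_1U+m_0\Psi\cL_2U=0$ by parts. The two terms $m_0b\Psi\phi_y$ cancel, leaving
\begin{equation}\label{energy}
\int_\Om \bar u\phi_x^2+\bar c^2b\phi_y^2+m_0\big(|\nabla\Psi|^2-k\Psi^2\big)=0 .
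\end{equation}
Since $\Psi(x,y)^2\le(L-x)\int_0^L\Psi_x^2\,dx$, condition \eqref{length} gives $\int_\Om k\Psi^2\le(1-\delta_0)\int_\Om\Psi_x^2$. Therefore $U=0$.
\end{proof}

\section{Existence and uniqueness for the nonlinear problem}

\subsection{Proof of Theorem \ref{thmK}}\label{sec41}
Let $\sigma\le r$, with $r$ small. For $U\in X_r$, let $D(U)\in\mathcal D$ consist of the functions \eqref{rem}, \eqref{h} and the given $g_{en},\Psi_{bd}$. Let $\cT U\in X$ solve the linear problem with data $D(U)$. The solutions of the nonlinear problem \eqref{P} in $X_r$ are the fixed points of $\cT$.

For $U,\tilde U\in X_r$, Lemma \ref{lemcomp} gives
\begin{equation}\label{Eest}
\begin{gathered}
|E|_\alpha\le Cr,\qquad |E-\tilde E|_\alpha\le Cr|U-\tilde U|_{1,\alpha},\\
\|E\|\le C(\sigma+\|U\|_*^2)\quad\text{if }\|U\|_*\le r .
\end{gathered}
\end{equation}
(The term $\|U\|_*^2$ is included only for use in Section \ref{sec42}.)

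Both $|\cdot|_\alpha$ and $\|\cdot\|$ are algebra norms. By the chain rule, a smooth function of $(x,W)$ that vanishes at $W=0$ has, in either norm, size at most $C$ times that of $W$, when the latter is small. Apply this to $\partial_VN$, where $N$ is a remainder and $W=(V,E)$. Integrating along the segment from $\tilde W$ to $W$, we get
\[
\|N(x,W)-N(x,\tilde W)\|\le C\big(\|W\|+\|\tilde W\|\big)\|V-\tilde V\|+C\|E-\tilde E\|,
\]
and the same inequality for $|\cdot|_\alpha$. Use the $|\cdot|_\alpha$ version for $U,\tilde U$, and the $\|\cdot\|$ version with $\tilde W=0$. Together with \eqref{Eest} and \eqref{linest}, they give
\begin{align}
|\cT U-\cT\tilde U|_{1,\alpha}&\le C_*r\,|U-\tilde U|_{1,\alpha}&&\text{for }U,\tilde U\in X_r,\label{contract}\\
\|\cT U\|_*&\le C_*(\sigma+\|U\|_*^2)&&\text{for }\|U\|_*\le r,\label{invariant}
\end{align}
with $C_*\ge1$ independent of $r$ and $\sigma$.

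Fix $r$ with $C_*r\le\frac12$, and let $\sigma\le\sigma_1\le r/(2C_*)$. The set
\[
Y=\{U\in X:\ \|U\|_*\le2C_*\sigma\}\subset X_r
\]
is closed in $X$ by the Arzel\`a--Ascoli theorem, and $\cT Y\subset Y$ by \eqref{invariant}. By \eqref{contract}, $\cT$ has a fixed point $U\in Y$ and no other fixed point in $X_r$.

By Lemma \ref{lemequiv} the associated flow solves the Main Problem. Its deviation from the background solution is a smooth function of $(x,V,E)$ vanishing at $(V,E)=0$, and $\|(V,E)\|\le C\sigma$. So Lemma \ref{lemnorm} gives \eqref{estimate}, and the flow is subsonic if $\sigma_1$ is small. Finally, take $\eps_1$ from Lemma \ref{lemequiv}, and decrease $\sigma_1$ so that \eqref{estimate} implies \eqref{class}. Any solution satisfying \eqref{class} comes from a fixed point in $X_r$, hence from $U$. \qed

\subsection{Proof of Theorem \ref{thmB}}\label{sec42}
Write $\Psi^0(y)=\Psi(0,y)$. Condition (B) says that $\sK=\kappa+\Psi^0$ on $\Gamma_0$, so in $\Om$
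\[
\sK=\Psi^0+\kappa\circ\theta+Q(U),\qquad Q(U):=\Psi^0\circ\theta-\Psi^0 .
\]
Accordingly we replace the definitions of $V$, $E$ and $\ell$ by
\[
V=(U,\nabla U,\Psi^0),\qquad E=(S-S_0,\ \kappa\circ\theta+Q(U)),\qquad \ell=b\phi_y+k(\Psi-\Psi^0).
\]
Since \eqref{bern} involves $\Psi$ and $\sK$ only through $\Psi-\sK$, the formulas \eqref{rem}--\eqref{P} and Lemma \ref{lemequiv} remain valid with the new $\ell$.

The bounds \eqref{Eest} also persist. With $\hat\Psi^0=\Psi^0-\tilde\Psi^0$,
\[
Q(U)-Q(\tilde U)=(\Psi^0\circ\theta-\Psi^0\circ\tilde\theta)+(\hat\Psi^0\circ\tilde\theta-\hat\Psi^0).
\]
Since $\theta=y$ when $U=0$, Lemma \ref{lemcomp} bounds both terms in $C^\alpha$ by $Cr|U-\tilde U|_{1,\alpha}$. Next use \eqref{path} with $\zeta=\Psi^0$ and $\tilde U=0$. Applying the first estimate of Lemma \ref{lemcomp} to $\Psi_y(0,\cdot)$, $\phi(0,\cdot)$ and $\phi_y(0,\cdot)$, we obtain $\|Q(U)\|\le C\|U\|_*^2$ for $\|U\|_*\le r$.

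In the linear problem, the new terms $\bar c^2k\Psi^0_y$ and $k\Psi^0$ go into $\Lambda$, and \eqref{lower} still holds. So the proof of Theorem \ref{thmK} applies as soon as the homogeneous linear problem has only the zero solution.

To decide when this happens, let $U\in X$ satisfy $\cL_1U=\cL_2U=0$ and $\Psi_x=0$ on $\Gamma_0$. For an integer $n\ge0$ put $\lambda=n\pi/2$ and $e_n(y)=\cos\lambda(y+1)$, and let
\[
\eta(x)=\int_{-1}^1\phi_ye_n\,dy,\qquad z(x)=\int_{-1}^1\Psi e_n\,dy,\qquad \ell_n=b\eta+k(z-z(0)).
\]
Since $\phi$ is constant on each wall, $\eta'=-\int_{-1}^1\phi_xe_n'\,dy$. Testing the two equations with $-e_n'$ and $e_n$ gives
\begin{equation}\label{ode}
(\bar u\eta')'=\lambda^2(\bar c^2\ell_n-\bar\rho z),\qquad z''=\lambda^2z-\ell_n,\qquad \eta'(0)=z'(0)=0 .
\end{equation}
For solutions of \eqref{ode}, let $M_n(x)$ be the matrix of the linear map $(\eta(0),z(0))\mapsto(\ell_n(x),z(x))$. Define
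\begin{equation}\label{Z}
\cZ=\{L\in(0,\bar L):\ \det M_n(L)=0\text{ for some }n\ge0\}.
\end{equation}
Each $\det M_n$ is real analytic on $[0,\bar L)$ and equals $b(0)\neq0$ at $x=0$. Hence $\cZ$ is at most countable.

\emph{Proof of} (a). A solution of the homogeneous problem has $\ell_n(L)=z(L)=0$ for every $n$. If $L\notin\cZ$, then $\eta=z=0$ for every $n$. Thus $\phi_y=\Psi=0$, and so $U=0$.

\emph{Proof of} (b). Choose $n$ and a vector $\xi=(\xi_1,\xi_2)$ outside the range of $M_n(L)$. Leave the entrance data unperturbed, and take
\[
p_{ex}=\bar p(L)-\eps\,\bar c^2(L)\,\xi_1e_n,\qquad \Psi_{bd}=\eps\,\xi_2e_n .
\]
These data are smooth and compatible. Suppose that solutions satisfying \eqref{estimate} exist for all small $\eps>0$. By Lemma \ref{lemequiv} they come from solutions $U_\eps$ of \eqref{P}, and $\|U_\eps\|_*=O(\eps)$. Here $E=(0,Q(U_\eps))=O(\eps^2)$, so all remainders are uniformly $O(\eps^2)$. A subsequence of $U_\eps/\eps$ therefore converges in $C^1(\overline\Om)$ to some $U\in X$ with
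\[
\cL_1U=\cL_2U=0,\qquad \Psi_x=0\ \text{ on }\Gamma_0,\qquad (\ell,\Psi)=\xi e_n\ \text{ on }\Gamma_L .
\]
By \eqref{ode}, $\xi$ lies in the range of $M_n(L)$, a contradiction.

\emph{Proof of} (c). For $n=0$, the initial value $(0,1)$ in \eqref{ode} gives $z=1$ and $\ell_0=0$. The initial value $(1,0)$ gives $\eta=1$ and $z=-m_0w$, where
\[
w''=k(\bar\rho^{-2}-w),\qquad w(0)=w'(0)=0 .
\]
Thus $\det M_0=m_0w''$.

Take $\gamma=2$, $S_0=\ln2$, $m_0=\rho_0=1$ and $G_0=-2000$. Then $k=1/(4-\bar\rho^{-3})\in(\frac14,\frac13]$ when $\bar\rho\ge1$. As long as $x\le1$ and $G<0$, we have $1\le\bar\rho\le1+\frac{2000}{3}x$, and hence $G<-1000$ and $\bar\rho'\ge250$. So these bounds hold on all of $[0,1]$. It follows that $\bar L>1$ and that \eqref{length} holds for every $L\le1$.

Suppose that $w''>0$ on $[0,1]$. Then $0\le w\le w(1)<\bar\rho(1)^{-2}<1/62500$. On $[0,\frac1{2000}]$ we have $\bar\rho\le\frac43$, and so $w''\ge\frac18$ there. This gives
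\[
w(1)=\int_0^1(1-s)\,w''(s)\,ds\ge\frac1{2000}\cdot\frac12\cdot\frac18=\frac1{32000},
\]
a contradiction. Since $w''(0)>0$, we conclude that $w''(L)=0$ for some $L\in(0,1]$. This $L$ belongs to $\cZ$. \qed

\end{document}
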